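\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Eigenvalue defects and the Schatten threshold]
{Exact Eigenvalue Defects and the Schatten Threshold
for Positive Block Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A60, 15A42, 47A12, 47A30}
\keywords{Positive block matrix, partial trace, elliptical width,
normal matrix, Schatten norm, majorization}

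\begin{document}

\begin{abstract}
Fix \(X\in M_n(\mathbb C)\), \(n\geq2\), and let
\(M=\left(\begin{smallmatrix}A&X\\X^*&B\end{smallmatrix}\right)\)
range over the positive matrices with off-diagonal block \(X\).
Sababheh proved that the supremum of \(\norm M-\norm{A+B}\) is the
elliptical width \(\delta_2(X)\), and deduced that
\(\norm M\leq\norm{A+B}\) always holds exactly when \(X\) is
essentially Hermitian.

We extend the formula to every eigenvalue level, as he asked:
\[
\sup_M\{\lambda_{1+2j}(M)-\lambda_{1+j}(A+B)\}
\]
equals \(\delta_2(X)\) for \(0\leq j\leq n-2\), and equals zero for
\(j=n-1\). We also extend the characterization to the Ky Fan
\(k\)-norms with \(k\leq n-2\).

For Schatten norms the answer is different. If \(1<p\leq4\), then
\(\norm M_p\leq\norm{A+B}_p\) always holds if and only if \(X\) is
normal. For each \(p>4\), the inequality fails for some unitary \(X\).
This settles a question of Bourin and Lee, who had treated \(p=2\).
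\end{abstract}

\maketitle

\section{Introduction}

Let
\[
M=\begin{pmatrix}A&X\\X^*&B\end{pmatrix}\geq0,
\qquad A,B,X\in M_n(\mathbb C).
\]
We call such a matrix a \emph{completion} of \(X\). This paper asks how
far the spectrum of a completion can rise above that of its partial
trace \(A+B\) when \(X\) is held fixed.

Eigenvalues are listed in decreasing order. We write \(\norm\cdot\),
\(\norm\cdot_p\) and \(\norm\cdot_{(k)}\) for the operator norm, the
Schatten \(p\)-norm and the Ky Fan \(k\)-norm. The positive and negative
parts of a Hermitian matrix \(H\) are \(H_\pm\), and \([Y,Z]=YZ-ZY\).
Let \(\delta(X)\) be the diameter of the largest disk in the numerical
range \(W(X)\). The \emph{elliptical width} \(\delta_2(X)\) is the
largest value of \(\delta\) on the two-dimensional compressions of
\(X\). For \(0\leq j\leq n-1\), put
\[
\Phi_j(X)=\sup\{\lambda_{1+2j}(M)-\lambda_{1+j}(A+B):
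M\text{ is a completion of }X\}.
\]

Bourin and Lee \cite[Theorem 2.1]{BL} proved that
\begin{equation}\label{eq:BL}
\Phi_j(X)\leq\delta_2(X),\qquad 0\leq j\leq n-1.
\end{equation}
The main theorem of Sababheh \cite[Theorem 3.2]{S} is the equality
\(\Phi_0(X)=\delta_2(X)\). He also showed \cite[Proposition 4.1]{S} that
\(\delta_2(X)=0\) if and only if \(X\) is \emph{essentially Hermitian},
that is, \(X=\alpha H+\beta I\) with \(H=H^*\) and
\(\alpha,\beta\in\mathbb C\). This proved a conjecture of Bourin and
Lee: the inequality
\begin{equation}\label{eq:zero}
\norm M\leq\norm{A+B}
\end{equation}
holds for all completions of \(X\) only if \(X\) is essentially
Hermitian. Sharp examples with specially chosen normal \(X\) appear in
\cite{AL} for \(j=0\) and in \cite{S} for all \(j\). The value of
\(\Phi_j(X)\) for a given \(X\) and \(j\geq1\) is left open in
\cite[Section 6]{S}. Our first result determines it:
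\begin{equation}\label{eq:intro-eig}
\Phi_j(X)=\delta_2(X)\quad(0\leq j\leq n-2),
\qquad \Phi_{n-1}(X)=0.
\end{equation}

We then consider \eqref{eq:zero} in other unitarily invariant norms.
Bourin and Mhanna \cite{BM} proved that, in all of them, \(M\) is
dominated by \(A+B+\omega I\), where \(\omega\) is the width of
\(W(X)\). We replace \(\omega\) by \(\delta(X)\leq\omega\), and we show
that the Bourin--Lee conjecture remains true for each Ky Fan \(k\)-norm
with \(k\leq n-2\).

Most of the paper concerns Schatten norms. Bourin, Lee and Lin
\cite{BLL} conjectured that normality of \(X\) is enough for
\eqref{eq:zero}. Counterexamples in the operator norm were found by
Gumus, Liu, Raouafi and Tam \cite{GLRT} and by Hayashi \cite{H}. On the
other hand, Bourin and Lee \cite[Proposition 3.4]{BL} showed that
normality is necessary and sufficient in the Frobenius norm. Directly
after that proposition they asked:

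\medskip
\noindent\emph{For which \(p\in[1,\infty]\) does
\(\norm M_p\leq\norm{A+B}_p\) hold whenever \(X\) is normal?}
\medskip

\noindent
We are not aware of an earlier answer for any \(p\) other than
\(1\), \(2\) and \(\infty\). We prove that the answer is
\(1\leq p\leq4\). Moreover, for every \(1<p\leq4\),
\begin{equation}\label{eq:intro-p}
\norm M_p\leq\norm{A+B}_p\ \text{ for all completions of }X
\quad\Longleftrightarrow\quad X\text{ is normal}.
\end{equation}

The proof of \eqref{eq:intro-eig} adapts the lifting construction of
\cite{S}. The proof of \eqref{eq:intro-p} uses a different method. We
split \(M=A'+B'\), where \(A'\) and \(B'\) have the same nonzero
eigenvalues as \(A\) and \(B\), and study
\[
F(z)=\tr(A+zB)^p-\tr(A'+zB')^p .
\]
The goal is \(F(1)\geq0\). For normal \(X\), a majorization controls
\(F\) on the negative axis. Cauchy's formula then bounds \(F(1)\) from
below by coefficients of \(F\) at \(0\) and \(\infty\). No coefficient
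is needed for \(p<2\), one is needed for \(2<p<3\), and four are needed
for \(3<p<4\).

Section 2 contains three preliminary lemmas. Section 3 proves
\eqref{eq:intro-eig} and the Ky Fan results. Section 4 proves the
majorization, and Section 5 the Schatten inequality. Section 6 shows
that neither normality nor the restriction \(p\leq4\) can be dropped.

\section{Block and trace estimates}

The first lemma is a variant of \cite[Lemma 2.3]{S}.

\begin{lemma}\label{lem:block}
Let \(G\geq0\) have all its nonzero eigenvalues at least \(t\). Let
\(L\) be Hermitian with \(\norm L\leq m<t\), and suppose that the
compression of \(L\) to \(\ker G\) is zero. Then
\(G+L\geq-\frac{m^2}{t-m}I\).
\end{lemma}

\begin{proof}
For \(x\in\ker G\) and \(y\perp\ker G\), the quadratic form of \(G+L\)
at \(x+y\) is at least
\((t-m)\norm y^2-2m\norm x\norm y\geq-\frac{m^2}{t-m}\norm x^2\).
\end{proof}

If \(A>0\) has eigenvalues \(a_j\), and a normal matrix \(Z\) has
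entries \(Z_{jk}\) in a corresponding orthonormal eigenbasis, then
\begin{equation}\label{eq:balance}
\sum_{j,k}|Z_{jk}|^2\phi(a_j)=\tr\phi(A)ZZ^*
=\sum_{j,k}|Z_{jk}|^2\phi(a_k)
\end{equation}
for every function \(\phi\). We use this identity in the spirit of
Bourin's trace inequalities for monotone pairs \cite{B}.

\begin{lemma}\label{lem:trace}
Let \(M>0\) be a completion of a normal matrix \(X\). Put \(P=X^*X\)
and \(\eps=\tr(A^{q+1}B-A^qP)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(q>0\), then \(\eps\geq0\). If \(q>1\), then
\(q\eps\geq\norm{A^{q/2-1}[A,X]}_2^2\).
\item If \(0<r<1\), then \(\tr A^rX^*BX\geq\tr A^{r-1}P^2\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(\varphi(y)=qy^{q+1}-(q+1)y^q+1\). From \(B\geq X^*A^{-1}X\)
and \eqref{eq:balance},
\[
q\eps\geq q\sum_{j,k}|X_{jk}|^2\bigl(a_k^{q+1}/a_j-a_j^q\bigr)
=\sum_{j,k}|X_{jk}|^2a_j^q\,\varphi(a_k/a_j).
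\]
Since \(\varphi(1)=0\) and \(\varphi'(y)=q(q+1)y^{q-1}(y-1)\), we have
\(\varphi\geq0\). For \(q>1\), the function \(\varphi(y)-(y-1)^2\)
vanishes at \(0\) and \(1\). Its derivative
\((y-1)(q(q+1)y^{q-1}-2)\) is first positive and then negative on
\((0,1)\), and is positive for \(y>1\). Hence
\(\varphi(y)\geq(y-1)^2\), which gives the second claim.

(ii) The matrix \(Z=X^2\) is normal, \(ZZ^*=P^2\), and
\[
\tr A^rX^*BX\geq\tr A^rZ^*A^{-1}Z=\sum_{j,k}|Z_{jk}|^2a_k^r/a_j .
\]
The arithmetic--geometric mean inequality gives
\((1-r)a_k^r/a_j\geq a_j^{r-1}-ra_k^{r-1}\). Multiply by
\(|Z_{jk}|^2\), sum, and use \eqref{eq:balance}.
\end{proof}

The last lemma is the usual Stieltjes representation on the slit plane
\(\Omega=\mathbb C\setminus(-\infty,0]\).

\begin{lemma}\label{lem:cauchy}
Let \(G\) be holomorphic on \(\Omega\), with
\(G(\bar z)=\overline{G(z)}\). Suppose that \(G\) is bounded near
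\(0\), tends to \(0\) at infinity, and extends continuously from the
upper half-plane to the negative axis. If \(\im G(-t+i0)\leq0\) for all
\(t>0\), then \(G(1)\geq0\).
\end{lemma}

\begin{proof}
Cauchy's formula on a keyhole contour gives
\[
G(1)=-\frac1\pi\int_0^\infty\frac{\im G(-t+i0)}{1+t}\,dt.\qedhere
\]
\end{proof}

\section{The exact eigenvalue-defect formula}

Let \(n\geq2\). By compactness, some two-dimensional compression attains
\(\delta_2(X)\). Putting it in Schur form and applying the elliptical
range theorem \cite[Lemma 2.1]{S}, we find orthonormal vectors \(u,v\)
with
\begin{equation}\label{eq:uv}
u^*Xv=\delta_2(X),\qquad v^*Xu=0.
\end{equation}
In this section \(h=(u\oplus v)/\sqrt2\), \(t>\norm X\), and
\(\eta=\norm X^2/(t-\norm X)\). We apply Lemma \ref{lem:block} with
\(L=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)\).

\begin{theorem}[Exact defect at every level]\label{thm:eig}
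For every \(X\in M_n(\mathbb C)\), \(n\geq2\),
\[
\Phi_j(X)=\delta_2(X)\quad(0\leq j\leq n-2),\qquad\Phi_{n-1}(X)=0.
\]
\end{theorem}

\begin{proof}
Let \(j\leq n-2\). Choose a \(j\)-dimensional subspace \(E\) orthogonal
to \(u\) and \(v\), with projection \(\Pi\). For \(s\geq0\), put
\[
D=uu^*-vv^*,\qquad A=(t+\eta)I+tD+s\Pi,\qquad B=(t+\eta)I-tD+s\Pi.
\]
The matrix \(G=(A\oplus B)-\eta I\) is positive, its nonzero eigenvalues
are at least \(t\), and its kernel is spanned by \(v\oplus0\) and
\(0\oplus u\). By \eqref{eq:uv} and Lemma \ref{lem:block}, \(M\geq0\).
Also \(\lambda_{1+j}(A+B)=2t+2\eta\).

Compress \(M\) to the space spanned by \(E\oplus E\) and \(h\), which
has dimension \(2j+1\). The parameter \(s\) enters only by adding \(sI\)
to the block on \(E\oplus E\). As \(s\to\infty\), the least eigenvalue
of the compression therefore tends to \(h^*Mh=2t+\eta+\delta_2(X)\). By
the min--max principle, \(\Phi_j(X)\geq\delta_2(X)-\eta\). Let
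\(t\to\infty\) and use \eqref{eq:BL}.

Now let \(j=n-1\). The bound \(\Phi_{n-1}(X)\leq0\) is noted in
\cite{BL}. To see it, take a unit eigenvector \(w\) of \(A+B\) for its
least eigenvalue. The compression of \(M\) to the span of \(w\oplus0\)
and \(0\oplus w\) is positive with trace \(\lambda_n(A+B)\), and its
norm is at least \(\lambda_{2n-1}(M)\).

For the reverse bound, take any unit vector \(w\) and any \(\sigma>0\).
Put \(x=|w^*Xw|\) and \(A=B=(x+\sigma)I+s(I-ww^*)\). As
\(s\to\infty\), the two least eigenvalues of \(M\) tend to \(\sigma\)
and \(2x+\sigma\), so \(M\geq0\) for large \(s\). Since
\(\lambda_n(A+B)=2x+2\sigma\), we get \(\Phi_{n-1}(X)\geq-\sigma\).
\end{proof}

The same construction applies to Ky Fan norms. For the upper bound we
extend the argument of \cite{BM} from two opposite directions to a
balanced family of directions.

\begin{theorem}[Ky Fan norms]\label{thm:kyfan}
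Every completion of \(X\) satisfies
\begin{equation}\label{eq:kyfan}
\norm M_{(k)}\leq\norm{A+B}_{(k)}+k\,\delta(X),\qquad1\leq k\leq n.
\end{equation}
If \(1\leq k\leq n-2\), then
\(\sup_M\{\norm M_{(k)}-\norm{A+B}_{(k)}\}\geq\delta_2(X)\). Hence, for
each such \(k\), the inequality \(\norm M_{(k)}\leq\norm{A+B}_{(k)}\)
holds for all completions if and only if \(X\) is essentially Hermitian.
\end{theorem}

\begin{proof}
Let \(\mu(\theta)=\lambda_1(\re(e^{-i\theta}X))\) be the support
function of \(W(X)\). Then
\[
\tfrac12\delta(X)=\max_{\gamma\in\mathbb C}\min_\theta
\{\mu(\theta)-\re(e^{-i\theta}\gamma)\}.
\]
For a maximizing \(\gamma\), the origin lies in the convex hull of the
points \(e^{i\theta}\) at which the minimum is attained. Otherwise a
small shift of \(\gamma\) would increase the minimum. So there are
angles \(\theta_l\) and weights \(w_l\geq0\) with
\[
\sum w_l=1,\qquad\sum w_le^{i\theta_l}=0,\qquad
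\sum w_l\,\mu(\theta_l)=\tfrac12\delta(X).
\]
Let \(R_1,R_2\) be the block rows of \(M^{1/2}\), and put
\(Y_l=R_1+e^{i\theta_l}R_2\). Then
\[
M=\sum w_lY_l^*Y_l,\qquad
Y_lY_l^*=A+B+2\re(e^{-i\theta_l}X)\leq A+B+2\mu(\theta_l)I.
\]
The triangle inequality gives \eqref{eq:kyfan}.

For \(k\leq n-2\), choose a subspace \(E\) of dimension \(k-1\)
orthogonal to \(u\), \(v\) and \(X^*v\), with projection \(\Pi\). Put
\(D=uu^*+\Pi-vv^*\), \(A=(t+\eta)I+tD\) and \(B=(t+\eta)I-tD\). The
kernel of \((A\oplus B)-\eta I\) is spanned by \(v\oplus0\),
\(0\oplus u\) and \(0\oplus E\), so Lemma \ref{lem:block} again gives
\(M\geq0\). Taking the trace of \(M\) on the span of \(E\oplus0\) and
\(h\), we obtain
\[
\norm M_{(k)}\geq k(2t+\eta)+\delta_2(X)
=\norm{A+B}_{(k)}+\delta_2(X)-k\eta.
\]
Let \(t\to\infty\). The final assertion follows, since
\(\delta_2(X)=0\) forces \(X\) to be essentially Hermitian, and then
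\(\delta(X)=0\).
\end{proof}

\section{Normal off-diagonal blocks and majorization}

For a completion \(M\), define
\[
A'=M^{1/2}(I\oplus0)M^{1/2},\qquad B'=M^{1/2}(0\oplus I)M^{1/2}.
\]
Thus \(A'+B'=M\), and \(A'+zB'\) has the same eigenvalues as
\((I\oplus zI)M\). By \emph{interchanging the blocks} we mean replacing
\((A,B,X)\) with \((B,A,X^*)\). Up to unitary equivalence, this
exchanges \(A'\) and \(B'\).

\begin{theorem}[Majorization of differences]\label{thm:maj}
Let \(M\) be a completion of a normal matrix \(X\). For \(t>0\),
\(\tau>0\) and either choice of sign,
\begin{equation}\label{eq:maj}
\tr\bigl(\pm(A-tB)-\tau I\bigr)_+\leq
\tr\bigl(\pm(A'-tB')-\tau I\bigr)_+ .
\end{equation}
Consequently, \(\tr(A-tB)_\pm^p\leq\tr(A'-tB')_\pm^p\) for all \(p>1\).
\end{theorem}

\begin{proof}
Replacing \((B,X)\) with \((tB,\sqrt t\,X)\), we may take \(t=1\).
Interchanging the blocks, we may take the minus sign. By continuity,
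assume that \(M>0\) and that \(X\) is invertible. Put \(P=X^*X=XX^*\)
and \(A_0=XB^{-1}X^*\). Then \(0<A_0\leq A\) and \(B=X^*A_0^{-1}X\), so
\[
\Psi=\begin{pmatrix}A_0^{1/2}\\X^*A_0^{-1/2}\end{pmatrix}
\quad\text{satisfies}\quad
\Psi\Psi^*=\begin{pmatrix}A_0&X\\X^*&B\end{pmatrix}\leq M .
\]
Hence \(\Psi=M^{1/2}K\) for a contraction \(K\), and
\[
A_0^{-1/2}PA_0^{-1/2}-A_0=K^*(B'-A')K\leq\tau I+E,
\]
where \(E=K^*(B'-A'-\tau I)_+K\geq0\). Since \(\tr E\) is at most the
right side of \eqref{eq:maj}, it suffices to prove that
\(\tr(B-A-\tau I)_+\leq\tr E\).

Define \(A_1>0\) by
\begin{equation}\label{eq:A1}
A_1^2+\tau A_1=A_0^2+\tau A_0+A_0^{1/2}EA_0^{1/2}.
\end{equation}
The right side dominates both \(A_0^2+\tau A_0\) and \(P\). The inverse
of \(x\mapsto x^2+\tau x\) on \([0,\infty)\) is the operator monotone
function \(\phi(x)=\sqrt{x+\tau^2/4}-\tau/2\). Therefore
\(A_1\geq A_0\) and \(A_1\geq\phi(P)\). As \(X\) commutes with \(P\),
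\[
X^*A_1^{-1}X\leq P\phi(P)^{-1}=\phi(P)+\tau I\leq A_1+\tau I.
\]
It follows that
\[
B-A-\tau I\leq X^*(A_0^{-1}-A_1^{-1})X+(A_1-A_0).
\]
Both terms on the right are positive. Using
\(P\leq A_1^2+\tau A_1\) and then \eqref{eq:A1}, we get
\begin{align*}
\tr(B-A-\tau I)_+
&\leq\tr(A_1^2+\tau A_1)(A_0^{-1}-A_1^{-1})+\tr(A_1-A_0)\\
&=\tr(A_0+\tau I+E)-\tr(A_1+\tau I)+\tr(A_1-A_0)\\
&=\tr E.
\end{align*}
This proves \eqref{eq:maj}. The last assertion follows from
\[
x_+^p=p(p-1)\int_0^\infty(x-\tau)_+\tau^{p-2}\,d\tau.\qedhere
\]
\end{proof}

\section{The Schatten norm inequality}

Throughout this section, \(X\) is normal, \(M>0\), \(P=X^*X\) and
\(p>1\). We put
\[
q=p-2,\qquad r=p-3,
\]
and work in an orthonormal eigenbasis of \(A\), with eigenvalues
\(a_j\). Let \(\Gamma_{jk}=(a_j^r-a_k^r)/(a_j-a_k)\), read as
\(ra_j^{r-1}\) when \(a_j=a_k\). Define
\begin{gather*}
H=\tr A^qB^2,\qquad T=\tr A^rXBX^*,\qquad
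\Lambda=\sum_{j,k}\Gamma_{jk}\bigl(a_ja_k|B_{jk}|^2-|P_{jk}|^2\bigr),\\
\eps=\tr(A^{q+1}B-A^qP),\qquad N=H-T+\tfrac12\Lambda .
\end{gather*}
A tilde denotes the same quantity after interchanging the blocks.

For \(z\in\Omega\), the numerical ranges of \(A+zB\) and \(A'+zB'\) lie
in the set \(\{a+zb:a,b\geq0,\ a+b>0\}\subset\Omega\). With principal
powers, the function
\[
F(z)=\tr(A+zB)^p-\tr(A'+zB')^p
\]
is therefore holomorphic on \(\Omega\). It satisfies
\(F(\bar z)=\overline{F(z)}\) and
\begin{equation}\label{eq:inv}
F(z)=z^p\widetilde F(1/z).
\end{equation}
For \(\im z\geq0\), all the eigenvalues involved lie in the closed upper
half-plane, where \(w\mapsto w^p\) is continuous. So \(F\) has
continuous boundary values
\begin{equation}\label{eq:bdry}
F(-t+i0)=-\Theta_+(t)-e^{i\pi p}\Theta_-(t),\qquad t>0,
\end{equation}
where, by Theorem \ref{thm:maj},
\[
\Theta_\pm(t)=\tr(A'-tB')_\pm^p-\tr(A-tB)_\pm^p\geq0 .
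\]

\begin{lemma}\label{lem:expand}
As \(z\to0\) in \(\Omega\),
\[
F(z)=p\eps z+pNz^2+O\bigl(|z|^{\min(p,3)}\bigr).
\]
\end{lemma}

\begin{proof}
Let \(K=\diag(\kappa_j)\) and \(Y\) be Hermitian, and let \(f\) be
holomorphic near the spectrum of \(K\). The standard second-order
expansion (see \cite[Chapter V]{Bh}) is
\[
\tr f(K+zY)=\tr f(K)+z\tr f'(K)Y+\frac{z^2}2\sum_{j,k}
\frac{f'(\kappa_j)-f'(\kappa_k)}{\kappa_j-\kappa_k}|Y_{jk}|^2+O(|z|^3).
\]
For \(f(w)=w^p\) and \(K=A\), the divided difference equals
\(p(a_j^q+a_k^q+a_ja_k\Gamma_{jk})\). The coefficients of \(z\) and
\(z^2\) in \(\tr(A+zB)^p\) are thus
\[
p\tr A^{q+1}B\qquad\text{and}\qquad
pH+\frac p2\sum\Gamma_{jk}a_ja_k|B_{jk}|^2 .
\]

Put \(C=B-X^*A^{-1}X>0\). Factoring \(M=\Psi\Psi^*\) with
\(\Psi=\left(\begin{smallmatrix}A^{1/2}&0\\
X^*A^{-1/2}&C^{1/2}\end{smallmatrix}\right)\), we see that \(A'+zB'\)
has the same eigenvalues as
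\[
\begin{pmatrix}A&0\\0&0\end{pmatrix}
+z\begin{pmatrix}A^{-1/2}PA^{-1/2}&A^{-1/2}XC^{1/2}\\
C^{1/2}X^*A^{-1/2}&C\end{pmatrix}.
\]
Of these eigenvalues, \(n\) are \(O(|z|)\), and they contribute
\(O(|z|^p)\). For the others, use the expansion with \(f(w)=w^p\) near
the spectrum of \(A\) and \(f=0\) near \(0\). The constant term is
\(\tr A^p\), and the coefficient of \(z\) is \(p\tr A^qP\). The
coefficient of \(z^2\) is
\[
p\tr A^rPA^{-1}P+\frac p2\sum\Gamma_{jk}|P_{jk}|^2+p\tr A^rXCX^*
=pT+\frac p2\sum\Gamma_{jk}|P_{jk}|^2 .
\]
Subtracting gives the result.
\end{proof}

The coefficient \(N\) can be negative. The next estimate compensates for
this, and it is the step that requires \(p\leq4\).

\begin{proposition}\label{prop:key}
If \(3<p<4\), then
\begin{equation}\label{eq:key}
(3+r^2)N+rq^2\eps+4\widetilde\eps\geq0 .
\end{equation}
\end{proposition}

\begin{proof}
Here \(0<r<1\) and \(q=1+r\). Introduce
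\begin{gather*}
T'=\tr A^rX^*BX,\qquad U=\re\tr A^rBP,\qquad V=\tr A^{r-1}P^2,\\
S=\tr A^rBA^rX^*A^{-r}X,\qquad S'=\tr A^rBA^rXA^{-r}X^*,\\
H_0=\norm{A^{q/4}BA^{q/4}}_2^2,\qquad
V_0=\norm{A^{(r-1)/4}PA^{(r-1)/4}}_2^2,\\
\Delta=H_0-V_0,\qquad
\Xi=H-2U+V=\norm{A^{(r-1)/2}(AB-P)}_2^2 .
\end{gather*}

\emph{Step 1: a commutator estimate.}
Let \(Y=[A^r,X]\). Expanding and using normality, we find
\[
\re\tr Y^*[X,B]=T+T'-2U,\qquad
\norm{A^{-r/2}YB^{1/2}}_2^2=T-2U+S .
\]
Lemma \ref{lem:trace}(i), with the blocks interchanged, gives
\[
\norm{[X,B]B^{(r-1)/2}}_2^2\leq q\widetilde\eps .
\]
The same lemma and the inequality \(|1-y^r|\leq|1-y|\) for \(y>0\) give
\[
\norm{A^{(1-r)/2}Y}_2^2\leq\norm{A^{(r-1)/2}[A,X]}_2^2\leq q\eps .
\]
Write \(Y\) as a matrix whose rows are indexed by an eigenbasis of \(A\)
and whose columns are indexed by an eigenbasis of \(B\). The scalar
inequality \(b^{1-r}\leq ra^{1-r}+(1-r)a^{-r}b\) then yields
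\[
\norm{YB^{(1-r)/2}}_2^2\leq rq\eps+(1-r)(T-2U+S).
\]
Put \(\beta=(1-r^2)/2\), so that \(0<\beta<1/2\). By the
Cauchy--Schwarz inequality,
\begin{align*}
2(T+T'-2U)
&\leq\frac2q\norm{[X,B]B^{(r-1)/2}}_2^2
+\frac q2\norm{YB^{(1-r)/2}}_2^2\\
&\leq2\widetilde\eps+\tfrac12rq^2\eps+\beta(T-2U+S).
\end{align*}
Substitute \(T=H+\frac12\Lambda-N\) and note that
\(2-\beta=(3+r^2)/2\). It follows that half of the left side of
\eqref{eq:key} is at least
\begin{equation}\label{eq:R}
\mathcal R=(2-\beta)\bigl(\Xi+\tfrac12\Lambda\bigr)+2(T'-V)+\beta(V-S).
\end{equation}
It remains to prove that \(\mathcal R\geq0\).

\emph{Step 2: an entrywise estimate.}
We claim that
\begin{equation}\label{eq:entry}
H\geq H_0,\qquad V\geq V_0,\qquad\Lambda\geq r\Delta-r\Xi .
\end{equation}
For each pair \((j,k)\), put
\[
x=\tfrac12|\log(a_j/a_k)|,\qquad
\xi=(a_ja_k)^{q/4}B_{jk},\qquad
\zeta=(a_ja_k)^{(r-1)/4}P_{jk},
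\]
and let \(\gamma=\sinh(rx)/\sinh x\), with \(\gamma=r\) at \(x=0\).
Summing over all pairs and symmetrizing in \(j,k\), we have
\begin{gather*}
H_0=\sum|\xi|^2,\qquad V_0=\sum|\zeta|^2,\qquad
\Lambda=\sum\gamma\,(|\xi|^2-|\zeta|^2),\\
H=\sum\cosh(qx)|\xi|^2,\qquad V=\sum\cosh((1-r)x)|\zeta|^2,\\
U=\sum\cosh(rx)\re(\xi\bar\zeta).
\end{gather*}
The first two claims follow. Let \(d=r-\gamma\). Since
\(r/\cosh x\leq\gamma\leq r\), we have \(0\leq d\leq r\sinh x\). Now
\(\Lambda-r\Delta+r\Xi\) is a sum of Hermitian forms in
\((\xi,\zeta)\), with matrices
\[
\begin{pmatrix}r\cosh(qx)-d&-r\cosh(rx)\\
-r\cosh(rx)&r\cosh((1-r)x)+d\end{pmatrix}.
\]
The lower right entry is positive, and the determinant is
\[
r^2\sinh^2x-d^2+rd\,\bigl(\cosh(qx)-\cosh((1-r)x)\bigr)\geq0 .
\]
This proves \eqref{eq:entry}.

\emph{Step 3: interpolation.}
Put \(c=(1-r)/4\) and \(g(\alpha)=\norm{A^{-\alpha}XA^{\alpha-c}}_4^4\).
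For complex \(\alpha\), this quantity depends only on \(\re\alpha\). By
the three-lines theorem, \(g\) is log-convex on \(\mathbb R\).
Normality and the inequality \(X^*A^{-1}X\leq B\) give
\[
g(0)=g(c)=V_0,\qquad g(1/2)\leq H_0 .
\]
Hence \(g\leq V_0\) on \([0,c]\). Since \(0<c<1/2\), convexity also
gives \(g(1/2)\geq V_0\), so \(\Delta\geq0\). Extracting the factor
\(A^{q/4}BA^{q/4}\) and applying the Cauchy--Schwarz inequality, we get
\[
S\leq\sqrt{H_0\,g(r/2)},\qquad S'\leq\sqrt{H_0\,g(c-r/2)} .
\]
If \(r\leq1/3\), both \(r/2\) and \(c-r/2\) belong to \([0,c]\), and so
\begin{equation}\label{eq:small}
S\leq V_0+\tfrac12\Delta,\qquad S'\leq V_0+\tfrac12\Delta .
\end{equation}
If \(r\geq1/3\), then \(r/2=(1-\vartheta)c+\vartheta/2\) with
\(\vartheta=(3r-1)/q\in[0,1]\). As \((1+\vartheta)/2=2r/q\), we obtain
\begin{equation}\label{eq:large}
S\leq H_0^{2r/q}V_0^{1-2r/q}\leq V_0+\frac{2r}q\Delta .
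\end{equation}

\emph{Step 4: conclusion.}
We have \(\Xi\geq0\) and \(\Delta\geq0\). By \eqref{eq:entry}, the first
term of \eqref{eq:R} is at least \(\frac34(\Xi+r\Delta)\). By Lemma
\ref{lem:trace}(ii), \(T'\geq V\).

Suppose that \(r\geq1/3\). Then \eqref{eq:entry} and \eqref{eq:large}
give
\[
\beta(V-S)\geq-r(1-r)\Delta\geq-\tfrac23r\Delta,
\]
and hence \(\mathcal R\geq0\).

Suppose that \(r\leq1/3\). Observe that
\[
S'-2U+T'=\norm{B^{1/2}\bigl(A^rXA^{-r/2}-XA^{r/2}\bigr)}_2^2\geq0 .
\]
With \eqref{eq:entry} and \eqref{eq:small}, this gives
\[
T'-V\geq2U-V-S'=H-\Xi-S'\geq\tfrac12\Delta-\Xi,
\qquad V-S\geq-\tfrac12\Delta .
\]
Therefore
\[
2(T'-V)+\beta(V-S)\geq\beta(T'-V)+\beta(V-S)\geq-\beta\Xi,
\]
and again \(\mathcal R\geq0\).
\end{proof}

\begin{theorem}[Schatten inequality]\label{thm:schatten}
Every completion \(M\) of a normal matrix satisfies
\[
\norm M_p\leq\norm{A+B}_p,\qquad1\leq p\leq4 .
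\]
\end{theorem}

\begin{proof}
By continuity, we may assume that \(M>0\) and that \(p\) is not an
integer. We must show that \(F(1)\geq0\). In each of three cases we
apply Lemma \ref{lem:cauchy} to a function \(G\). Its required behavior
at \(0\) and at infinity follows from Lemma \ref{lem:expand} and
\eqref{eq:inv}. Its boundary values are computed from \eqref{eq:bdry}.

If \(1<p<2\), take \(G(z)=F(z)/z\). Then
\[
\im G(-t+i0)=t^{-1}\sin(\pi p)\,\Theta_-(t)\leq0,
\]
so \(F(1)\geq0\).

If \(2<p<3\), take \(G(z)=(F(z)-p\eps z)/z^2\). Then
\[
\im G(-t+i0)=-t^{-2}\sin(\pi p)\,\Theta_-(t)\leq0 .
\]
Thus \(F(1)\geq p\eps\), and \(\eps\geq0\) by Lemma \ref{lem:trace}(i).

If \(3<p<4\), take \(G(z)=(1+z)^{5-p}z^{-3}F(z)-pR(z)\), where
\[
R(z)=\frac\eps{z^2}+\frac{N+(5-p)\eps}z
+\widetilde N+(5-p)\widetilde\eps+\widetilde\eps z .
\]
The first two terms of \(R\) remove the singularity at \(0\), and the
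others make \(G(z)=O(1/|z|)\) at infinity. Since \(R\) is real on the
negative axis,
\[
\im G(-t+i0)=\frac{|1-t|^{5-p}\sin(\pi p)}{t^3}\times
\begin{cases}\Theta_-(t),&0<t\leq1,\\\Theta_+(t),&t>1.\end{cases}
\]
This is nonpositive, and hence
\begin{equation}\label{eq:disp}
2^{5-p}F(1)\geq pR(1)
=p\bigl\{(3-r)(\eps+\widetilde\eps)+N+\widetilde N\bigr\}.
\end{equation}
Add \eqref{eq:key} to its version with the blocks interchanged. This
gives
\[
N+\widetilde N\geq-\frac{4+rq^2}{3+r^2}\,(\eps+\widetilde\eps).
\]
Finally, \(\eps,\widetilde\eps\geq0\) and
\[
(3-r)(3+r^2)-(4+rq^2)=(1-r)(5+r+2r^2)>0 .
\]
So the right side of \eqref{eq:disp} is nonnegative.
\end{proof}

\begin{corollary}
Every completion of a normal matrix satisfies
\[
\tr M\log M\leq\tr(A+B)\log(A+B).
\]
\end{corollary}

\begin{proof}
The inequality \(\tr M^p\leq\tr(A+B)^p\) is an equality at \(p=1\).
Take the right derivative there.
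\end{proof}

\section{Necessity of normality and sharpness}

\begin{proposition}\label{prop:nonnormal}
If \(1<p<\infty\) and \(X\) is not normal, then some completion of \(X\)
satisfies \(\norm M_p>\norm{A+B}_p\).
\end{proposition}

\begin{proof}
Let \(K=XX^*-X^*X\neq0\) and \(D=e^{sK}\), and put
\[
f(s)=\tr D^{p-1}X^*D^{-1}X-\tr D^{p-2}XX^* .
\]
Then \(f(0)=0\) and \(f'(0)=-(p-1)\tr K^2<0\). Fix \(s\) with
\(f(s)<0\). For \(z>0\), take \(A=z^{-1/2}D\) and \(B=X^*A^{-1}X\). Then
\(M\geq0\), and its nonzero eigenvalues are those of
\(z^{-1/2}(D+zD^{-1/2}XX^*D^{-1/2})\). Hence
\[
z^{p/2}\bigl(\tr(A+B)^p-\tr M^p\bigr)=pf(s)z+O(z^2),
\]
which is negative for small \(z\).
\end{proof}

The examples of \cite{H,AL,S} use a cyclic shift of order three. To
reach every \(p>4\), we use a long cycle with slowly varying weights.

\begin{proposition}\label{prop:cycle}
For every \(4<p<\infty\), some completion of a permutation matrix
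satisfies \(\norm M_p>\norm{A+B}_p\).
\end{proposition}

\begin{proof}
Fix \(\rho>1\) and index the coordinates by \(i=-m,\dots,m\). Let
\(X_{i,i+1}=1\) for \(i<m\), let \(X_{m,-m}=1\), and let all other
entries be zero. Put
\[
y_i=\rho^{i+1/2},\qquad A=\diag(y_i),\qquad B=\diag(\rho/y_i).
\]
After a permutation, \(M\) is the direct sum of the positive matrices
\[
\begin{pmatrix}y_i&1\\1&1/y_i\end{pmatrix}\quad(-m\leq i<m)
\qquad\text{and}\qquad
\begin{pmatrix}y_m&1\\1&y_m\end{pmatrix}.
\]
Its nonzero eigenvalues are \(y_m\pm1\), together with two copies of
\(y_i+1/y_i\) for each \(0\leq i<m\). The eigenvalues of \(A+B\) are
\(2\rho^{1/2}\), together with two copies of \(y_i+\rho/y_i\) for each
\(1\leq i\leq m\). As \(m\to\infty\), the binomial expansion gives
\begin{align*}
\tr(A+B)^p-\tr M^p
={}&2p\rho\sum_{i=1}^my_i^{p-2}-2p\sum_{i=1}^{m-1}y_i^{p-2}\\
&-p(p-1)y_m^{p-2}+O(y_m^{p-4}).
\end{align*}
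Divided by \(py_m^{p-2}\), this tends to
\[
2\,\frac{\rho-\rho^{2-p}}{1-\rho^{2-p}}-(p-1).
\]
As \(\rho\downarrow1\), the last expression tends to
\((p-1)(4-p)/(p-2)<0\). Choose \(\rho\) close to \(1\), and then \(m\)
large.
\end{proof}

\begin{theorem}[Solution of the Bourin--Lee Schatten problem]
\label{thm:final}
Let \(1\leq p\leq\infty\). The inequality
\[
\norm{\begin{pmatrix}A&X\\X^*&B\end{pmatrix}}_p\leq\norm{A+B}_p
\]
holds for all positive block matrices with normal \(X\), of all sizes,
if and only if \(p\leq4\). For \(1<p\leq4\) and a fixed
\(X\in M_n(\mathbb C)\), it holds for all completions of \(X\) if and
only if \(X\) is normal.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:schatten} with Propositions
\ref{prop:nonnormal} and \ref{prop:cycle}. Failure at \(p=\infty\) is
known \cite{GLRT,H}. It also follows from Theorem \ref{thm:eig}, since a
unitary matrix with three distinct eigenvalues is not essentially
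Hermitian.
\end{proof}

\section{Concluding remarks}

The elliptical width is the exact defect at every eigenvalue level
except the last. The matrices \(X\) for which \eqref{eq:zero} holds for
all completions depend on the norm. They are all matrices for the trace
norm, and the normal matrices for the Schatten norms with \(1<p\leq4\).
They are the essentially Hermitian matrices for the operator norm
\cite{S} and for the Ky Fan \(k\)-norms with \(k\leq n-2\).

Two questions are not settled here. For \(4<p<\infty\), we have shown
that normality is necessary and in general not sufficient, but we have
no description of the admissible \(X\). We also do not know whether
\(\delta(X)\) can be replaced by \(\delta_2(X)\) in \eqref{eq:kyfan} for
all \(k\).

\begin{thebibliography}{99}

\bibitem{AL}
M.~A. Aouichaoui and E.-Y. Lee,
\emph{Solutions to some open problems in matrix analysis},
arXiv:2609.20094 (2026).

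\bibitem{Bh}
R.~Bhatia, \emph{Matrix Analysis}, Springer, New York, 1997.

\bibitem{B}
J.-C. Bourin,
\emph{Some inequalities for norms on matrices and operators},
Linear Algebra Appl. \textbf{292} (1999), 139--154.

\bibitem{BL}
J.-C. Bourin and E.-Y. Lee,
\emph{Eigenvalue inequalities for positive block matrices with the
inradius of the numerical range},
Internat. J. Math. \textbf{33} (2022); arXiv:2111.15180.

\bibitem{BLL}
J.-C. Bourin, E.-Y. Lee and M.~Lin,
\emph{On a decomposition lemma for positive semi-definite
block-matrices},
Linear Algebra Appl. \textbf{437} (2012), 1906--1912.

\bibitem{BM}
J.-C. Bourin and A.~Mhanna,
\emph{Positive block matrices and numerical ranges},
C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 1077--1081.

\bibitem{GLRT}
M.~Gumus, J.~Liu, S.~Raouafi and T.-Y. Tam,
\emph{Positive semi-definite \(2\times2\) block matrices and norm
inequalities},
Linear Algebra Appl. \textbf{551} (2018), 83--91.

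\bibitem{H}
T.~Hayashi,
\emph{On a norm inequality for a positive block-matrix},
Linear Algebra Appl. \textbf{566} (2019), 86--97; arXiv:1808.00181.

\bibitem{S}
M.~Sababheh,
\emph{An extremal formula for elliptical width and the Bourin--Lee
conjecture},
arXiv preprint, October 2026.

\end{thebibliography}

\end{document}
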